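\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Cur}{\mathrm{Cur}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Qt}{Q_{\rm top}}
\newcommand{\hv}{h^{\vee}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf NONLINEAR REALIZATIONS AND THE UNIVERSALITY\\[2pt]
OF $N$-EXTENDED SUPERSTRINGS}

\vspace{1cm}
{\bf Abstract}
\end{center}

We determine which linear world-sheet symmetries can be obtained by
spontaneously breaking the $N$-extended superconformal algebra $K_N$. A linear
conformal superalgebra with finitely many currents is a subalgebra of some
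$K_N$ if and only if its bosonic part does not map onto a sum of two Virasoro
algebras. In that case every critical background of the corresponding string is
a vacuum of the $N$-extended superstring, with unbroken conformal symmetry and
the same BRST cohomology. By giving expectation values to the affine currents of
$K_N$ we also obtain, as vacua of the same hierarchy, the strings based on
nonlinear Drinfeld--Sokolov $W$ algebras. In particular, the critical $W_n$
string is a vacuum of the $N=2n$ superstring. In these vacua either the
reparametrizations of the superstring are broken or the spectrum is doubled. All
realizations are formal power series and include the quantum corrections to all
orders.

\section{Introduction}

Berkovits and Vafa \cite{BV} found backgrounds on which the $N=1$ superstring
reduces to the bosonic string, and the $N=2$ superstring to the $N=1$ one. This
led them to ask for a universal theory having all strings among its vacua. The
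equivalence of the BRST complexes was established in \cite{FO,IK,OP}.
Bastianelli, Ohta and Petersen \cite{BOP} then continued the chain to all $N$,
using the linear $N$-extended superconformal algebras (SCA) $K_N$ of \cite{Ad}.
Their hierarchy is a natural candidate for the universal theory, and the small
$N=4$ superstring was fitted into it in \cite{OS}. Strings with higher-spin
symmetry have been treated separately. The linear $w_n$ strings and their
superextensions were arranged in hierarchies of their own \cite{KST}, while in
the embeddings of \cite{BO,LPSX} the $W$ string is the larger of the two
theories.

Kunitomo \cite{K} and McArthur \cite{McA} recognized the Berkovits--Vafa
background as a nonlinear realization of a spontaneously broken symmetry.
Bellucci, Gribanov, Ivanov, Krivonos and Pashnev \cite{BGIKP} developed this
observation into a method. They obtained the embeddings associated with five
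subalgebras of the $N=2$ SCA and with a linear subalgebra of $W_3^{(2)}$, finding
the quantum corrections separately in each case and checking that the critical
central charges match. The homological counterpart of these constructions is
semi-infinite induction \cite{FO,Vor}. All these works begin with a given pair of
algebras. The universality problem asks whether one sequence of larger algebras
serves for all the smaller ones.

In this paper we show that the sequence $K_N$ does so for two wide classes of
strings. We call the string with symmetry $H$ a \emph{vacuum} of the string with
symmetry $G$ if the currents of $G$ can be built from the matter currents of $H$
and free fields in such a way that
\begin{equation}\label{vac}
\Phi(Q_G)=Q_H+\Qt .
\end{equation}
Here $Q_G$ and $Q_H$ are the BRST charges, $\Phi$ is a similarity transformation
preserving operator products, and $\Qt$ is a bilinear charge which arranges the
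additional fields and ghosts in quartets. The two BRST cohomologies then
coincide, together with their operator products.

We say that a linear conformal superalgebra has \emph{one graviton} if its
bosonic part has no homomorphism onto $\Vir\oplus\Vir$. This holds, for
instance, when the stress tensor is the only bosonic current of spin 2. With the
conventions of Sects.~2.1 and 3.1, our first result is the following.

\medskip\noindent
{\bf (A)} {\it A linear conformal superalgebra $H$ with finitely many currents is
a subalgebra of some $K_N$ if and only if it has one graviton. In that case the
$H$ string, on any critical background, is a vacuum of the $N$-extended
superstring. Up to a total derivative, the stress tensor of the superstring is the
sum of the matter stress tensor and that of the free Nambu--Goldstone fields.}
\medskip

No bound is imposed on the spins or on the number of derivatives in the structure
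relations of $H$, although $K_N$ has no spin above 2 and no pole above the second
order.

The second result concerns the algebras $W^k(\g,f)$ obtained by quantum
Drinfeld--Sokolov reduction. Here $\g$ is a simple Lie algebra or a basic simple
Lie superalgebra, $f$ is an even nilpotent element, and $k$ is any level. We put
$k'=-k-2\hv$.

\medskip\noindent
{\bf (B)} {\it There are an $N$, depending only on $\g$, and a vacuum of the
$N$-extended superstring which is a non-critical $W$ string with currents
$W^k(\g,f)\otimes W^{k'}(\g,f)$. If $W^{k'}(\g,f)$ has a one-dimensional graded
quotient, the second factor can be dropped. One then obtains the critical $W$
string, whose BRST charge is unique up to similarity. For a Lie algebra $\g$ one
may take any $N$ with $\g\subset so(N)$.}
\medskip

The critical cases include the $W_n$, $W_3^{(2)}$ and $SO(n)$
Knizhnik--Bershadsky strings. In the vacua (B) the Virasoro subalgebra of $K_N$
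is itself spontaneously broken. For critical $W$ strings with $k\ne-\hv$ we give
a second vacuum in which it is unbroken, and whose cohomology consists of two
copies of that of the $W$ string. All our statements concern one chiral sector
and hold in the sense of formal power series specified below. We do not discuss
integrals over moduli spaces.

In Sect.~2 we give a form of the coset construction that contains all quantum
corrections and implies (\ref{vac}). Statement (A) is proved in Sect.~3 and
statement (B) in Sect.~4.

\section{Quantum nonlinear realizations}

\subsection{Conventions}

We write $X(z)=\sum_n X_{(n)}z^{-n-1}$, so that $X_{(n)}Y$ is the coefficient of
$(z-w)^{-n-1}$ in the OPE $X(z)Y(w)$. An integrated field $\oint X$ is the class
of $X$ modulo total derivatives; the factor $1/2\pi i$ is understood. It acts as
$X_{(0)}$, and $[\oint X,\oint Y]=\oint X_{(0)}Y$. All brackets are graded. A
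charge $Q$ is called nilpotent if $[Q,Q]=0$ as an integrated field.

A \emph{linear algebra} $G$ is given by finitely many independent currents $e_A$
whose singular OPEs are linear in the $e_A$ and their derivatives. In other
words, it is a Lie conformal superalgebra which is free of finite rank over
$\CC[\partial]$ \cite{Kac}. We attribute central terms to the realizations of $G$
rather than to $G$ itself. The centerless affine algebra of $\s$ is denoted by
$\Cur\s$.

Introduce ghosts $c^A,b_A$ and put $C=\oint c^Ae_A$. In such expressions the
abstract currents $e_A$ have no contractions with their coefficients. For
ghost-independent fields $J_A$ consider
\begin{equation}\label{QG}
Q_G=\oint c^AJ_A+Q_{\rm gh},
\end{equation}
where $Q_{\rm gh}$ is the Wick-ordered $ccb$ term fixed by
$Q_{\rm gh}C=-\frac12[C,C]$. We use the standard result of Wick's theorem
(see, e.g., \cite{FGZ}): $Q_G$ is nilpotent if and only if the $J_A$ obey the
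structure relations of $G$ with central terms opposite to those of the ghost
currents. Indeed, the $cccb$ term of $[Q_G,Q_G]$ vanishes by the Jacobi identity,
and the kernel of the remaining term, which is bilinear in $c$, is the difference
between the two sides of these relations. Such realizations $J_A$ are called
\emph{critical}.

\subsection{The currents and the BRST charge}

Let $H\subset G$ be a subalgebra whose basis $e_a$ extends to a basis
$\{e_A\}=\{e_a,e_i\}$ of $G$. We call such a subalgebra \emph{admissible}. Let
$h_a$ be a critical realization of $H$, with BRST charge $Q_H$. For each broken
current $e_i$ we take a Nambu--Goldstone field $\xi^i$ of the same parity and its
momentum $p_i$, and we set
\begin{equation}
p_i(z)\xi^j(w)\sim\frac{\delta_i^j}{z-w},\qquad
\Qt=-\oint c^ip_i,\qquad Q_0=Q_H+\Qt .
\end{equation}
In \cite{IK,K,McA} one first finds the currents and then a transformation
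taking $Q_G$ to $Q_0$. We reverse this order and use the transformation to define
the currents.

Put $\Xi=\oint\xi^ie_i$, $C_H=\oint c^ae_a$ and $C_\perp=\oint c^ie_i$. The
charge $Q_0$ acts on the coefficients of these expressions by
\begin{equation}
Q_0\Xi=-C_\perp,\qquad Q_0C_\perp=0,\qquad Q_0C_H=-\tfrac12[C_H,C_H].
\end{equation}
The gauge transform of $C_H$ by the coset element $e^\Xi$ is
\begin{equation}\label{Ct}
\widetilde C=e^{\Xi}C_He^{-\Xi}-(Q_0e^{\Xi})e^{-\Xi}
=e^{\ad\Xi}\,C_H+\frac{e^{\ad\Xi}-1}{\ad\Xi}\,C_\perp .
\end{equation}
This is the basic equation of the classical method \cite{McA,BGIKP}, with ghosts
in place of the parameters. Gauge transformations preserve the Maurer--Cartan
equation, so
\begin{equation}\label{MC}
Q_0\widetilde C=-\tfrac12[\widetilde C,\widetilde C].
\end{equation}

Write $\widetilde C=\oint(Dc)^Ae_A$, where $D=1+O(\xi)$ is a matrix differential
operator. Let $R$ be the integrated field, bilinear in $b$ and $c$ with
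$\xi$-dependent coefficients, which acts on $c$ as $\log D$. We define
\begin{equation}\label{Qdef}
\Phi=e^{R},\qquad Q=\Phi^{-1}(Q_0),
\end{equation}
where $R$ acts with all contractions included. To give these series a meaning,
assign charge $+1$ to $\xi$ and $-1$ to $p$, and admit sums whose charge is
bounded below and which are finite at each charge. Since $R$ is a derivation that
raises the charge, $\Phi$ is a well-defined automorphism. It satisfies
$\Phi(\xi)=\xi$ and $\Phi(C)=\widetilde C$.

Consider the integrated fields of the four types $cp$, $ch$, $c$ and $ccb$, with
any distribution of derivatives and with coefficients depending on $\xi$. Their
span contains $Q_0$ and is preserved by $R$, since single contractions stay within
the list and double contractions give terms of type $c$. Hence $Q$ lies in this
span. By (\ref{MC}),
\begin{equation}
QC=\Phi^{-1}(Q_0\widetilde C)=-\tfrac12[C,C].
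\end{equation}
The $ccb$ part of $Q$ is determined by the action on $c$, so it equals
$Q_{\rm gh}$. Thus $Q$ has the form (\ref{QG}), with currents $J_A$ which are
series in $\xi$ and at most linear in $h_a$ and $p_i$. Being conjugate to $Q_0$,
the charge $Q$ is nilpotent. Therefore \emph{the $J_A$ form a critical
realization of $G$, and (\ref{vac}) holds}.

Let the quartets $(\xi^i,p_i,c^i,b_i)$ be in their vacuum representation. The
charge $\Qt$ maps $\xi\to c$ and $b\to p$, up to signs. The odd derivation
$\sigma$ reversing these arrows anticommutes with $Q_H$, and $[\Qt,\sigma]$ counts
the quartet oscillators. So $Q$ and $Q_H$ have the same cohomology, for any
representation of the matter currents and of the ghosts of $H$.

\subsection{The stress tensor}

Suppose that one of the $e_a$ is a Virasoro current $T$ with $T_{(0)}=\partial$
on the whole of $G$. Let $T_m$ be its matter realization and put $\tau=\oint T$.
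Let $\beta$ be the integrated antighost with $\beta C=\tau$. Let $\beta'$ be the
integrated field bilinear in $b_i$ and $\xi^i$ with $\beta'c^i=-\partial\xi^i$.
Then $\beta'C_\perp=-[\Xi,\tau]$, and (\ref{Ct}) gives
$(\beta+\beta')\widetilde C=\tau$.

It follows that $\Phi^{-1}(\beta+\beta')$ and $\beta$ act in the same way on $c$.
Both are linear in $b$ with coefficients depending only on $\xi$, so they are
equal, and
\begin{equation}
[Q,\beta]=\Phi^{-1}\big([Q_0,\beta+\beta']\big).
\end{equation}
The left side is $\oint J_T$ plus the translation generator of the ghosts. The
bracket on the right is $\oint T_m$ plus the translation generator of the ghosts
and of $\xi,p$, and it commutes with $R$. Consequently
\begin{equation}\label{stress}
J_T=T_m+\partial\xi^i\,p_i+\text{total derivative}.
\end{equation}

\section{Linear strings as vacua of the $N$-extended superstring}

\subsection{Structure relations}

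The currents $E_y$ of $K_N$ depend linearly on an element $y$ of the Grassmann
algebra $\Lambda(N)$. For $y,y'$ of degrees $r,r'$ their OPE is \cite{Kac}
\begin{equation}\label{KN}
E_y(z)E_{y'}(w)\sim
\frac{\big(\frac{r+r'}2-2\big)E_{yy'}(w)}{(z-w)^2}
+\frac{\big(\frac r2-1\big)\partial E_{yy'}(w)
+\frac{(-1)^r}2\sum_jE_{\partial_jy\,\partial_jy'}(w)}{z-w}.
\end{equation}
The stress tensor is $T_N=-E_1$. The modes $E_{y(m)}$ commute like the contact
vector fields on $\CC^{1|N}$ with Hamiltonians $t^my$, the Hamiltonian $1$
corresponding to $\partial_t$.

By a \emph{linear conformal superalgebra} we mean a linear algebra $H$ whose basis
contains a Virasoro current $T$ such that
\begin{equation}\label{conf}
T_{(0)}e_a=\partial e_a,\qquad T_{(1)}e_a=\Delta_ae_a,\qquad \Delta_a\in\mathbb R .
\end{equation}
The currents need not be primary. The bosonic part of $H$ is denoted by
$H_{\rm ev}$.

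The necessity of the condition in (A) follows from (\ref{KN}). In the bosonic part
of $K_N$, the $E_y$ with $\deg y\ge2$ span an ideal $K'$ with quotient $\Vir$. For
$X\in K'$ the operator $X_{(0)}$ commutes with $\partial$ and does not lower
$\deg y$, and its degree-preserving part is a constant matrix. Hence $X_{(0)}$
satisfies a polynomial equation with constant coefficients.

Now suppose that $H\subset K_N$ and that $H_{\rm ev}$ maps onto $\Vir\oplus\Vir$.
The quotient of $H_{\rm ev}$ by $H_{\rm ev}\cap K'$ has rank at most one, so the
image of $H_{\rm ev}\cap K'$ is a nonzero ideal of $\Vir\oplus\Vir$. It projects
onto one of the two simple summands. Thus some $X\in K'$ is mapped to a Virasoro
generator. The zero mode of the latter is $\partial$, which satisfies no
polynomial equation. This is a contradiction.

In the next two Subsections we assume that $H$ has one graviton. We shall realize
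$H$ on a finite-dimensional coset superspace with a single bosonic coordinate.

\subsection{A finiteness property}

Let $\A$ be the Lie superalgebra with basis $e_{a(m)}$, $m\ge0$, and let $\A^M$ be
the span of the modes with $m\ge M$. A subspace of $\A$ is called \emph{open} if
it contains some $\A^M$, and similarly for subspaces of $\A_{\rm ev}$ and
$\A_{\rm odd}$. The structure relations involve finitely many poles and
derivatives, so for some fixed $d$
\begin{equation}\label{est}
[\A^M,\A^{M'}]\subset\A^{M+M'-d}.
\end{equation}
From (\ref{conf}) we have
\begin{equation}\label{Tact}
[T_{(0)},e_{a(m)}]=-m\,e_{a(m-1)},\qquad
[T_{(1)},e_{a(m)}]=(\Delta_a-m-1)\,e_{a(m)} .
\end{equation}

We need two theorems of D'Andrea and Kac \cite{DK} on purely bosonic Lie conformal
algebras. In both, algebras and modules are finitely generated over
$\CC[\partial]$.
\begin{itemize}
\item[(i)] The quotient of such an algebra by its maximal solvable ideal is a
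direct sum of algebras $\Cur\s$ with $\s$ simple, and $\Vir\ltimes\Cur\s$ with
$\s$ semisimple or zero.
\item[(ii)] In a nonzero conformal module over a solvable algebra, the modes
$X_{(m)}$, $m\geq0$, of all its elements have a common eigenvector.
\end{itemize}

Apply (i) to $H_{\rm ev}$. A summand $\Cur\s$ cannot occur, because no zero mode
acts on it as $\partial$. There is one graviton and $H_{\rm ev}$ is not solvable,
so the quotient is a single algebra $\Vir\ltimes\Cur\s$. Let $L$ be its standard
Virasoro generator. The image of $T$ has the form
$P(\partial)L+\sum_j\partial^js_j$ with $s_j\in\s$. The condition
$T_{(0)}=\partial$ gives $P(0)=1$ and $s_0=0$. The Virasoro OPE gives
$P(-\lambda)P(\partial+\lambda)=P(\partial)$, whence $P=1$. In particular $T_{(1)}$
acts on $\s$ as $1-\ad s_1$, and this action is diagonalizable.

Let $\pi:H_{\rm ev}\to\Vir$ be the resulting projection, so that
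$H_{\rm ev}=\CC[\partial]T\oplus\ker\pi$. Define
\begin{equation}
\K=\mathrm{span}\{T_{(m)},\ m\ge1\}+\mathrm{span}\{X_{(m)},\ X\in\ker\pi,\ m\ge0\}.
\end{equation}
This is an open subalgebra of $\A_{\rm ev}$, complementary to $\CC T_{(0)}$. The
property we need is
\begin{equation}\label{key}
\text{\it every open subspace of $\A$ contains an open $\K$-invariant subspace.}
\end{equation}

To prove it, let $\A^*$ be the space of linear forms on $\A$ with open kernel,
with the coadjoint action. By (\ref{est}), each of its vectors is annihilated by an
open subspace of $\A$. By (\ref{Tact}), $\A^*$ is a conformal module with
$\partial=T_{(0)}$, generated over $\CC[\partial]$ by the duals of the $e_{a(0)}$.
The dual of $e_{a(m)}$ has spin $m+1-\Delta_a$, so only finitely many independent
vectors have spin below a given bound. Open subspaces of $\A$ are exactly the
annihilators of finite-dimensional subspaces of $\A^*$. It therefore suffices to
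show that $\K$ acts locally finitely, that is, $\dim\UU(\K)v<\infty$ for all
$v\in\A^*$, where $\UU$ denotes the enveloping algebra.

The elements of $\s$ of spin greater than one span a nilpotent subalgebra $\s_+$.
Let $B\subset\ker\pi$ be the preimage of $\Cur\s_+$ and let $\mathcal B\subset\K$
be the span of its modes. The algebra $B$ is solvable. Modulo $B$, the module
$\ker\pi$ is generated by currents of spin at most one, and their modes do not
raise the spin. The same is true of $T_{(m)}$ for $m\ge1$. Hence
$\K=\mathcal B+\K_{\le}$, where $\K_{\le}$ is the subalgebra of elements which do
not raise the spin. By the Poincar\'e--Birkhoff--Witt (PBW) theorem,
\begin{equation}
\UU(\K)=\UU(\mathcal B)\,\UU(\K_{\le}).
\end{equation}
The space $\UU(\K_\le)v$ is finite-dimensional, so it remains to treat
$\mathcal B$.

Repeated use of (ii) gives an increasing chain of $B$-submodules of $\A^*$ whose
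successive quotients have the form $\CC[\partial]v$, with $v$ a common
eigenvector. The chain reaches $\A^*$ in finitely many steps because
$\CC[\partial]$ is Noetherian. In each quotient the span of
$v,\partial v,\dots,\partial^nv$ is invariant, by (\ref{Tact}). Finally, local
finiteness passes from a submodule and its quotient to the whole module. Indeed,
lift a finite-dimensional invariant subspace of the quotient to a
finite-dimensional space $Z$. An open subspace annihilates $Z$, so $\mathcal BZ$
is finite-dimensional and lies in $Z+Z'$, with $Z'$ a finite-dimensional subspace
of the submodule. Then $Z+\UU(\mathcal B)Z'$ is finite-dimensional and invariant.
This proves (\ref{key}). Since $\K$ is bosonic, (\ref{key}) also holds in
$\A_{\rm ev}$ and $\A_{\rm odd}$ separately.

\subsection{The coset superspace and the embedding into $K_N$}

By (\ref{key}) we can choose an open $\K$-invariant subspace
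$I_0\subset\K\cap\A^1$ of $\A_{\rm ev}$. By (\ref{key}) and (\ref{est}) we can then
choose an open $\K$-invariant subspace $I_1\subset\A^1$ of $\A_{\rm odd}$ with
$[I_1,I_1]\subset I_0$. Put
\begin{equation}
\mathcal P=\K\oplus I_1,\qquad I=I_0\oplus I_1 .
\end{equation}
Then $\mathcal P$ is a subalgebra of $\A$ of finite codimension $1|n$, and $I$ is
an ideal of $\mathcal P$. The quotient $\mathcal P/I=\K/I_0$ is a
finite-dimensional Lie algebra. By Ado's theorem it has a faithful representation
of some dimension $n'$, so it acts faithfully on $\Lambda(n')$ by derivations.

We now take the ordinary nonlinear realization of $\A$ with stability subalgebra
$\mathcal P$ and matter coordinates $\Lambda(n')$. In algebraic form \cite{GS} it
is the action on
\begin{equation}
\mathcal O=\mathrm{Hom}_{\UU(\mathcal P)}\big(\UU(\A),\Lambda(n')\big),\qquad
(X\varphi)(u)=\pm\varphi(uX),
\end{equation}
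with the usual sign rule. The coproduct of $\UU(\A)$ makes $\mathcal O$ an algebra
on which $\A$ acts by derivations. By the PBW theorem, $\mathcal O$ is the algebra
of formal power series in one even and $l=n+n'$ odd variables. So $\A$ is
represented by formal vector fields on $\CC^{1|l}$. This representation has three
properties.

First, it is faithful. If $X$ acts as zero, then $\varphi(X)=0$ for all $\varphi$.
This forces $X\in\mathcal P$, and then $X\in I$. The kernel is thus an ideal of
$\A$ contained in $\A^1$. By (\ref{Tact}), a suitable power of $\ad T_{(0)}$ takes
any nonzero element out of $\A^1$. Hence the kernel vanishes.

Second, the vector field of $e_{a(m)}$ vanishes at the origin to an order which
tends to infinity with $m$. Fix a basis of a complement to $\mathcal P$, and let
$u$ be a product of at most $r$ basis elements. Then $ue_{a(m)}$ is a sum of terms
$X'u'$, where $X'$ is an iterated commutator of $e_{a(m)}$ with at most $r$ of
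these elements. For large $m$ all the $X'$ lie in $I$, by (\ref{est}). Thus
$\varphi(ue_{a(m)})=0$, so the Taylor coefficients of $e_{a(m)}\varphi$ vanish up to
order $r$.

Third, $T_{(0)}\notin\mathcal P$, so its vector field does not vanish at the
origin. We may therefore choose coordinates $(t,\theta^j)$ in which
$T_{(0)}=-\partial_t$.

Every vector field $v\partial_t+v^j\partial/\partial\theta^j$ has a canonical
prolongation to the space of hyperplanes transverse to $\partial_t$. That space is
$\CC^{1|2l}$, with additional odd coordinates $\rho_j$ and contact form
$dt+d\theta^j\rho_j$. The prolongation is the contact field with Hamiltonian
$v+v^j\rho_j$, and it defines an injective homomorphism. A shift of $t$ by a
multiple of $\theta^j\rho_j$ and a linear change of the odd coordinates bring the
contact form to the standard one without changing $\partial_t$. We set $N=2l$.

Let $Y_{a,m}$ be the Hamiltonian of $e_{a(m)}$ in the standard coordinates, and let
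$y_{a,m}\in\Lambda(N)$ be its value at $t=0$. By the second property, $y_{a,m}=0$
for large $m$. By the third property and (\ref{Tact}),
$\partial_tY_{a,m}=mY_{a,m-1}$, so that
\begin{equation}
Y_{a,m}=\sum_j\binom mj t^{m-j}y_{a,j}.
\end{equation}
These are precisely the modes of the finite sum on the right of
\begin{equation}\label{emb}
e_a\ \longmapsto\ \sum_j\frac{(-\partial)^j}{j!}\,E_{y_{a,j}} .
\end{equation}
An element of a linear algebra is determined by its non-negative modes, and its
singular OPEs are determined by their commutators. Hence (\ref{emb}) is an
embedding of $H$ into $K_N$. The Hamiltonian of $T_{(0)}$ is $-1$, so
\begin{equation}\label{TN}
T=T_N+\text{total derivative}.
\end{equation}

It remains to check that $H$ is admissible, i.e., that the $\CC[\partial]$-module
$K_N/H$ has no torsion. Suppose that $Y\notin H$ and $(\partial-\mu)Y\in H$. In a
conformal module all modes annihilate the torsion elements \cite{Kac}. By
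(\ref{TN}), $T_{(0)}$ acts on $K_N/H$ as $\partial$, so $X=\partial Y$ belongs to
$H$. The mode $X_{(0)}$ vanishes in $K_N$, and by faithfulness it vanishes in $\A$.
Therefore $X\in\partial H$ and $Y\in H$, a contradiction.

We can now apply Sect.~2 with $G=K_N$. Together with (\ref{stress}) and (\ref{TN}),
this completes the proof of (A).

\subsection{Examples}

Statement (A) covers the small and large $N=4$ SCAs, all algebras
$\Vir\ltimes\Cur\g$, and the linear $w_n$ algebras and their superextensions
\cite{KST}. In the last case the additional currents form a nilpotent ideal. Thus
the hierarchies of \cite{KST} are contained in that of \cite{BOP}.

The value of $N$ produced by the proof need not be minimal. For example, the vector
fields on $\CC^{1|2}$
\begin{equation}
T_{(m)}=-t^m\partial_t+(\Delta-1)\,m\,t^{m-1}\theta^1\partial_1,\qquad
J_{(m)}=t^m\theta^1\partial_1,\qquad G_{(m)}=t^m\theta^1\partial_2
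\end{equation}
represent the Virasoro algebra, a $U(1)$ current, and a charged bosonic current of
arbitrary spin $\Delta$ with regular self-OPE. This is the algebra $W_3^{lin}$ of
\cite{KS}. Its three zero modes are independent, which is all that the
admissibility argument uses. So the $W_3^{lin}$ string is a vacuum of the $N=4$
superstring.

We also see from (\ref{KN}) that $T_N$ and the $E_y$ with $\deg y=2$ form
$\Vir\ltimes\Cur so(N)$. Hence $\Cur\g$ and $\Vir\ltimes\Cur\g$ are admissible in
$K_N$ whenever $\g\subset so(N)$.

\section{$W$ strings as vacua of the $N$-extended superstring}

Every stability subalgebra of $K_N$ is linear, so nonlinear algebras require a
further step. We expand two sets of affine currents around opposite nonzero
expectation values. This is suggested by the relation between $G/G$ models and
$W_n$ strings found in \cite{ASY,Sad}. We need that relation as a similarity
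transformation valid on an arbitrary $W$ background.

\subsection{Expansion in fields and derivatives}

Let $V$ be an operator product (vertex) algebra spanned by the normally ordered
monomials in finitely many generators $u$ and their derivatives. We assign to
$\partial^nu$ the \emph{order} $2n+1$; this is a variant of the filtration of
\cite{Li}. For a module $M$, and in particular for $M=V$, let $F^pM$ be spanned by
the states
\begin{equation}
u_{1(-n_1-1)}\cdots u_{r(-n_r-1)}\,w,\qquad w\in M,\quad n_j\ge0,\quad
\sum_j(2n_j+1)\ge p .
\end{equation}
Thus $F^pM=M$ for $p\le0$. We have
\begin{equation}\label{fil}
(F^pV)_{(n)}F^qM\subset F^{p+q-2n-2}M .
\end{equation}

This follows by induction on $q\geq 0$ and, at fixed $q$, on the length of a
monomial in $F^pV$. For a generator the claim is immediate if $n<0$ or $q=0$.
Otherwise one commutes $u_{(n)}$ through the leftmost creation mode by means of
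\begin{equation}\label{comm}
[u_{(n)},v_{(m)}]=\sum_{j\ge0}\binom nj(u_{(j)}v)_{(n+m-j)}
\end{equation}
and uses the claim for smaller $q$. For a longer monomial, $(u_{(-m-1)}X)_{(n)}$
is a combination of the operators $u_{(-m-1-j)}X_{(n+j)}$ and
$X_{(n-m-1-j)}u_{(j)}$ with $j\ge0$, and the induction hypothesis applies to both.

We write $\widehat V$ and $\widehat M$ for the completions with respect to $F$.
Tensor products will be completed in the same way. By (\ref{fil}), each product
$X_{(n)}Y$ extends to the completions, although the order of the poles in an OPE may
now be unbounded. The usual identities for operator products also extend. Their
infinite sums converge, because the outermost operation in the $j$-th term is
$\partial^j$ or a mode whose index tends to $-\infty$ with $j$. An even integrated
field of order at least 3 raises the order. Its exponential is therefore an
automorphism of $\widehat V$ which acts compatibly on every $\widehat M$.
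Convergent products of such exponentials will be our similarity transformations.

By (\ref{comm}), the creation modes supercommute in the associated graded algebra
$\gr V$. The generators have there the OPEs
\begin{equation}
u(z)v(w)\sim\frac{\omega(u,v)}{z-w},
\end{equation}
where $\omega(u,v)$ is the constant term of $u_{(0)}v$. We call $V$ \emph{regular}
if $\gr V$ is the polynomial superalgebra in the $\partial^nu$. By the PBW theorem,
a linear algebra with any central terms generates a regular $V$, and this remains
true if its currents are shifted by constants. For regular $V$ the operator
$\partial$ is injective on $\gr V$ in positive order, so the leading parts of
integrated fields can be computed in $\gr V$ modulo total derivatives.

\subsection{Separation of free fields and quartets}

We prove three statements for regular algebras. The first is a chiral form of the
Darboux--Weinstein splitting, which was applied to finite $W$ algebras by Losev
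\cite{Los}; see \cite{BN} for the related deformation theory. The other two are
instances of homological perturbation theory \cite{HT}. All the constructions
preserve parity and any additional gradings, such as spin and ghost number.

\medskip\noindent
{\bf (I)} {\it Let $\omega$ be nondegenerate on a subspace $S$ of the span of the
generators. Then a basis $u_\alpha$ of $S$ can be corrected by terms in $F^2$ so that
$u_\alpha(z)u_\beta(w)\sim\omega_{\alpha\beta}/(z-w)$ exactly. Moreover
$\widehat V=U\otimes\mathcal F(S)$, where $\mathcal F(S)$ is the algebra of these
free fields, $U$ is their commutant, and $\gr U$ is the polynomial algebra generated
by $S^\perp$ and its derivatives.}
\medskip

Give an auxiliary variable $\lambda$ the order 2, and suppose that
\begin{equation}
\sum_{n\ge0}\frac{\lambda^n}{n!}\,u_{\alpha(n)}u_\beta
=\omega_{\alpha\beta}+r_{\alpha\beta}(\lambda)+\text{higher orders},
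\end{equation}
with $r$ of order $\ell\ge1$. Let $\chi^\alpha$ be the basis of $S$ dual to
$u_\alpha$ under $\omega$. In $\gr V$ the mode $u_{\alpha(n)}/n!$, $n\ge0$, is the
partial derivative with respect to $\partial^n\chi^\alpha$. Let $\delta$ be the
variational differential in the fields $\chi$, the fields of $S^\perp$ being
parameters.

The skew-symmetry of the OPE says that $r_{\alpha\beta}(\partial)$ is skew-adjoint,
so it is the kernel of a variational two-form $\varrho$. The Jacobi identity at
order $\ell-1$ reads, for bosonic fields,
\begin{equation}
\sum_n\left(\lambda^n\frac{\partial r_{\beta\gamma}(\mu)}{\partial(\partial^n\chi^\alpha)}
-\mu^n\frac{\partial r_{\alpha\gamma}(\lambda)}{\partial(\partial^n\chi^\beta)}
+(-\lambda-\mu-\partial)^n
\frac{\partial r_{\alpha\beta}(\lambda)}{\partial(\partial^n\chi^\gamma)}\right)=0,
\end{equation}
and in general it carries the usual signs. This is the equation $\delta\varrho=0$
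(cf.\ \cite{DSK}). A shift $u_\alpha\to u_\alpha+\psi_\alpha$ with $\psi$ of order
$\ell+1$ adds to $r$ the linearization of $\psi$ minus its adjoint, which is the
kernel of $\delta\oint\psi_\alpha\delta\chi^\alpha$. The terms quadratic in $\psi$
have order at least $2\ell>\ell$.

Let $\iota$ be contraction with the Euler vector field of the $\chi$. It commutes
with $\partial$, and $\delta\iota+\iota\delta$ counts the factors $\chi$ and
$\delta\chi$. This number is at least two on two-forms, so $\varrho$ is exact and a
shift removes it. Iteration in $\ell$ converges and gives the free fields.

Let $a_I,a_I^\dagger$ be their canonically paired annihilation and creation modes.
Paired modes shift the order by opposite amounts. Hence
$\Pi={:}\exp(-\sum_Ia_I^\dagger a_I){:}$ converges and preserves $F$. It projects
onto the common kernel of the $a_I$, which is the commutant $U$. Taylor's formula
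expresses any element $X$ uniquely as a convergent sum of monomials in the
$a^\dagger_I$ applied to elements of $U$, the latter being multiples of
$\Pi a_{I_1}\cdots a_{I_r}X$. This decomposition respects the filtration and proves
(I).

\medskip\noindent
{\bf (II)} {\it Let $Q$ be an odd nilpotent charge of order at least 2 in
$U\otimes\mathcal F(S)$, with order 2 part $Q^{(2)}_U+\Qt$. Suppose that
$Q_U^{(2)}$ involves only $U$, and that $\Qt$ is bilinear in the free fields and
acts on $S$ as a differential without cohomology. Then $Q$ is similar to $Q_U+\Qt$,
where $Q_U$ is a nilpotent charge in $U$ with order 2 part $Q_U^{(2)}$.}
\medskip

Choose a contracting homotopy on $S$ and extend it to an odd derivation $\sigma$ of
Wick polynomials which commutes with $\partial$ and kills $U$. Let $s$ be the action
of $Q_U^{(2)}+\Qt$ on the associated graded algebra. Then $[s,\sigma]$ counts the
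free fields.

Write $Q=Q_U+\Qt+Z$, where $Q_U$ contains no free fields and every term of $Z$
contains at least one. Let $Z_\ell$ be the lowest order part of $Z$, so
$\ell\ge3$. The bracket $[Q_U,Q_U]$ contains no free fields, and $[Z,Z]$ has order at
least $2\ell-2>\ell$. Nilpotency therefore gives $sZ_\ell=0$, and the homotopy gives
$Z_\ell=sR$ with $R$ of order $\ell$. The transformation $e^R$ removes $Z_\ell$ and
otherwise changes only higher orders. Iteration proves (II).

\medskip\noindent
{\bf (III)} {\it Suppose in addition that $U$ is generated by currents $W_a$ of ghost
number zero, on which $\omega$ vanishes, and by their ghosts. Then any two nilpotent
charges of ghost number one of the form
$\oint c^aW_a+\Qt+\text{(order at least 3)}$ are similar.}
\medskip

Indeed, the lowest order part of their difference is $s$-closed. Now $s$ also pairs
$b_a$ with $W_a$, so the homotopy extends to these fields, and this part is exact up
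to a term built from the $c^a$ alone. Such a term of ghost number one is linear in
$c^a$. Having order at least 3, it is a total derivative. The difference can thus be
removed order by order as before.

\subsection{Affine currents in terms of $W$ currents}

Let $(\,|\,)$ be a nondegenerate even invariant form on $\g$, the Killing form being
$2\hv(\,|\,)$. Include $f$ in an $sl(2)$ triple $e,x,f$ with $[x,e]=e$, and let
$\g=\bigoplus\g_j$ be the grading by $\ad x$. Let $V^k$ be the algebra generated by
the affine currents $J_a$, $a\in\g$, of level $k$. We take as generators
\begin{equation}\label{shift}
u_a=J_a+(f|a),\qquad\text{so that}\qquad \omega(u_a,u_b)=-(f|[a,b]).
\end{equation}
They are homogeneous if $J_a$ is given spin $1-j$ for $a\in\g_j$. The kernel of
$\omega$ is the centralizer $\g^f$. The subspace $S=[e,\g]$ is complementary to it
and contains $\g_{>0}$. By (I), $\widehat V^k=U\otimes\mathcal F(S)$. We claim that
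$U$ is the completed $W$ algebra.

Recall the definition \cite{KW}. Choose a homogeneous basis $a_\alpha$ of
$\g_{>0}$. One adds to $V^k$ ghosts $\tilde c^\alpha,\tilde b_\alpha$, and neutral
fields $\phi_\alpha$ for $a_\alpha\in\g_{1/2}$, with
$\phi_\alpha(z)\phi_\beta(w)\sim(f|[a_\alpha,a_\beta])/(z-w)$. We put
$\phi_\alpha=0$ for the other $\alpha$. Then $W^k=W^k(\g,f)$ is the cohomology of the
nilpotent charge
\begin{equation}
Q_{DS}=\oint\tilde c^\alpha(u_{a_\alpha}+\phi_\alpha)+(\tilde c\tilde c\tilde b\text{ term}).
\end{equation}
By the theorem of Kac and Wakimoto \cite{KW}, $W^k$ is spanned by the normally
ordered monomials in generators $W_a$ and their derivatives. Here $a$ runs over a
homogeneous basis of $\g^f\subset\g_{\le0}$, and $W_a$ is represented by $J_a$ plus
terms which are nonlinear or contain derivatives. Thus $W_a=u_a$ modulo $F^2$.

The completed complex is the product of $U$ and the free fields
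$S,\phi,\tilde b,\tilde c$. Since $\dim\g^f=\dim\g_0+\dim\g_{1/2}$, there are
$4\dim\g_{>0}$ of these free fields. The order 2 part of $Q_{DS}$ is bilinear in
them. Its image on their span contains the independent constraints
$u_{a_\alpha}+\phi_\alpha$ and, by nondegeneracy, all the $\tilde c^\alpha$. So it is
a differential of rank $2\dim\g_{>0}$ and has no cohomology.

By (II), $Q_{DS}$ is similar to this bilinear charge plus a charge $Q_U$. The latter
vanishes, since it has ghost number one and $U$ has ghost number zero. The cohomology
of the completed complex is therefore $U$. We obtain a homomorphism $W^k\to U$ which
sends $W_a$ to $u_a$ modulo $F^2$. The monomials that span $\gr W^k$ are sent to a
basis of $\gr U$. Hence $W^k$ is regular and
\begin{equation}\label{split}
\widehat V^k\cong\widehat W^k\otimes\mathcal F(S).
\end{equation}
This expresses the affine currents as series in the $W$ currents and free fields. It
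is a formal counterpart of inverse Hamiltonian reduction \cite{Sem}.

\subsection{The BRST charge}

Take a second copy $J'_a$ of the currents, at level $k'=-k-2\hv$, and apply
(\ref{split}) to it with the conjugate triple $-e,x,-f$. The expectation values
cancel in the sum
\begin{equation}\label{ha}
h_a=J_a+J'_a=u_a+u'_a .
\end{equation}
These currents have level $-2\hv$, so they form a critical realization of $\Cur\g$.

The free fields $u_i,u'_i$ of the two copies of $S$ have opposite propagators. Hence
$p_i=-(u_i+u'_i)$ and suitable combinations $\xi^i$ of the $u_i-u'_i$ are
Nambu--Goldstone pairs, one for each direction in $\g/\g^f$. In a basis adapted to
$\g=\g^f\oplus S$, the BRST charge $Q_\g$ of (\ref{ha}) has the order 2 part
\begin{equation}
\oint\sum_{a\in\g^f}c^a(W_a+W'_a)-\oint\sum_{i\in S}c^ip_i .
\end{equation}
Statement (II) now gives
\begin{equation}\label{QW}
\Phi(Q_\g)=Q_W+\Qt,\qquad Q_W=\oint c^a(W_a+W'_a)+\text{higher orders}.
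\end{equation}
The charge $Q_W$ is nilpotent and contains only the two sets of $W$ currents and one
ghost pair for each generator. This is what is meant by a BRST charge of the
non-critical $W$ string, as in \cite{BLNW}. We make no uniqueness claim in this case.

Suppose next that $W^{k'}$ has a one-dimensional graded quotient. Then setting
$W'_a=0$ is a homomorphism which respects the filtration. It leaves a critical
realization of $\Cur\g$ in terms of $W^k$ and free fields, and (\ref{QW}) holds with
\begin{equation}\label{Qcrit}
Q_W=\oint c^aW_a+\text{higher orders}.
\end{equation}
All the $W_a$ have spin at least one, so $\omega$ vanishes on them. By (III), every
nilpotent charge of ghost number one and of the form (\ref{Qcrit}) is similar to
ours. In particular, ours agrees with the explicitly known critical charges for the
algebras listed in Sect.~4.5.

In the usual examples the completion has no effect on the $W$ string itself. Suppose
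that the fermionic $W_a$, if there are any, have a common spin $\Delta$. Add
$\Delta-\frac12$ times the ghost number to the spin. The bosonic ghosts then have
weight $\frac12$, and the only creation modes of non-positive weight are finitely
many fermionic ghost modes. If the matter spins are bounded below, the order is
therefore bounded at fixed spin and ghost number. So $Q_W$ is a polynomial, and its
cohomology at fixed spin and ghost number is the ordinary one.

\subsection{Stability subalgebra $H=\Cur\g$}

By Sect.~3, $\Vir\ltimes\Cur\g$ is admissible in some $K_N$, and hence so is
$\Cur\g$. We substitute (\ref{ha}) for the matter currents in Sect.~2. A term with
$n$ Nambu--Goldstone fields has order at least $n$, so the series of Sect.~2 converge
in the present sense as well. Composing (\ref{Qdef}) with (\ref{QW}), we obtain a
critical realization of $K_N$ whose BRST charge is similar to $Q_W+\Qt$, where $\Qt$
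now contains both sets of quartets. This proves (B).

Three families of critical strings are shown in the table. The one-dimensional
quotient at level $k'$ is the trivial minimal model in the first line \cite{FKW}.
For the other two lines it is given in \cite{AKMPP}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline
algebra & $\g$, $f$ & $k'$ & central charge at level $k$ & $N$\\
\hline
$W_n$ & $sl(n)$, principal & $-n+\frac n{n+1}$ & $2(n-1)(2n^2+2n+1)$ & $2n$\\
$W_3^{(2)}$ & $sl(3)$, minimal & $-\frac32$ & $50$ & $6$\\
$SO(n)$, $n\ge5$ & $osp(n|2)$, minimal & $-\frac12$ & $n^2-12n+26$ & from Sect.~3\\
\hline
\end{tabular}
\end{center}
The values of $N$ come from $sl(n)\subset so(2n)$. The central charges agree with
those required by the BRST charges constructed for $W_3$ and $W_4$ in \cite{TM}, for
$W_3^{(2)}$ in \cite{KhS}, and for the Knizhnik--Bershadsky algebras in \cite{SSN}.

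\subsection{Stability subalgebra $H=\Vir\ltimes\Cur\g$}

In the preceding vacuum the Virasoro current of $K_N$ belongs to the coset and has
its own Nambu--Goldstone field. For a critical $W$ string with $k\ne-\hv$ it can be
kept unbroken. Let $L$ and $L'$ be the Sugawara tensors of $J$ and $J'$. Add a
Virasoro current $T_{26}$ of central charge 26, taken in its vacuum representation,
and put
\begin{equation}
T_m=L+L'+T_{26}.
\end{equation}
This current generates the translations of all matter fields. Since
$k'+\hv=-(k+\hv)$, its central charge is $26+2\,\mathrm{sdim}\,\g$. Together with
(\ref{ha}) it thus forms a critical realization of $H$.

From (\ref{shift}) and $(f|f)=0$ we find, after setting $W'_a=0$,
\begin{equation}
T_m=T_{26}-\frac{W_f}{k+\hv}\quad\text{modulo }F^2 .
\end{equation}
Let $c$ be the Virasoro ghost. In $Q_H$ the term $cW_f$ is absorbed by the linear
canonical transformation of the ghosts with $c^f\to c^f+c/(k+\hv)$. The order 2 part
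of $Q_H$ is then $\oint(cT_{26}+c^aW_a)+\Qt$. By (III), $Q_H$ is similar to
\begin{equation}
Q_W+Q_{26}+\Qt,
\end{equation}
where $Q_{26}$ is the bosonic string charge built from $T_{26}$.

The usual homotopy $b_0/L_0$ is continuous and reduces the complex of $Q_{26}$ to
spin zero. Ghost states have spin at least $-1$ and matter excitations have spin at
least 2. So the states of spin zero are $1$, $\partial c$, $c\,\partial^2c$ and
$c\,\partial c\,\partial^2c$, and $Q_{26}$ pairs the middle two. Applying Sect.~2, we
get a background of the $N$-extended superstring in which (\ref{stress}) holds and
\begin{equation}
H^*(Q_{K_N})\cong H^*(Q_W)\otimes\mathrm{span}\{1,\ c\,\partial c\,\partial^2c\}.
\end{equation}

We close this Section with a comment on the embedding of the $W_3^{lin}$ string into
the $W_3^{(2)}$ string. In \cite{BGIKP} the equality of the two cohomologies was left
as a conjecture. In the realization used there, $G^-=-p$, and the other three
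currents equal their matter counterparts modulo $F^2$. At the critical central
charge, the $W_3^{(2)}$ charge of \cite{KhS} therefore has the same order 2 part as
the sum of $\Qt$ and the $W_3^{lin}$ charge of \cite{BO}. By (III) the two are
similar, which proves the conjecture for the completed complexes.

\section{Conclusions}

We have shown that the $N$-extended superstrings are universal among linear strings
with finitely many currents and one graviton. The condition on the gravitons is
exactly the condition for being a subalgebra of $K_N$. The embedding is obtained by
using nonlinear realizations twice. A finite-dimensional coset turns the given
algebra into superconformal transformations of $\CC^{1|N}$, and a coset of currents
then supplies the superstring background. Expectation values of the affine currents
bring the Drinfeld--Sokolov $W$ strings into the same hierarchy. In particular, each
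of these strings is a broken phase of a theory with a linear constraint algebra.

Several questions remain open. Our result for $W$ strings is weaker than the one for
linear strings: we do not know a vacuum of $K_N$ which has both unbroken
reparametrizations and exactly one copy of the $W$ string spectrum. The smallest $N$
for a given algebra is not determined by our proof. Algebras with several gravitons
are excluded as subalgebras, but they might still be reached through expectation
values as in Sect.~4. Finally, a comparison of amplitudes at higher genus requires a
global treatment of the Nambu--Goldstone fields and of the moduli, which formal power
series do not provide.

\begin{thebibliography}{99}
\small
\bibitem{BV} N. Berkovits and C. Vafa, Mod. Phys. Lett. A9 (1994) 653, hep-th/9310170.
\bibitem{FO} J.M. Figueroa-O'Farrill, Phys. Lett. B321 (1994) 344; {\it The mechanism
behind the embeddings of string theories}, hep-th/9312033.
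\bibitem{IK} H. Ishikawa and M. Kato, Mod. Phys. Lett. A9 (1994) 725, hep-th/9311139.
\bibitem{OP} N. Ohta and J.L. Petersen, Phys. Lett. B325 (1994) 67, hep-th/9312187.
\bibitem{BOP} F. Bastianelli, N. Ohta and J.L. Petersen, Phys. Rev. Lett. 73 (1994)
1199, hep-th/9403150.
\bibitem{Ad} M. Ademollo et al., Phys. Lett. B62 (1976) 105.
\bibitem{OS} N. Ohta and T. Shimizu, Phys. Lett. B355 (1995) 127.
\bibitem{KST} H. Kunitomo, M. Sakaguchi and A. Tokura, {\it A universal $w$ string
theory}, hep-th/9403086; {\it A hierarchy of super $w$ strings}, hep-th/9408007.
\bibitem{BO} F. Bastianelli and N. Ohta, {\it Note on $W_3$ realizations of the
bosonic string}, hep-th/9411156.
\bibitem{LPSX} H. L\"u, C.N. Pope, K.S. Stelle and K.W. Xu, {\it Embedding of the
bosonic string into the $W_3$ string}, hep-th/9502108.
\bibitem{K} H. Kunitomo, Phys. Lett. B343 (1995) 144.
\bibitem{McA} I.N. McArthur, Phys. Lett. B342 (1995) 94; {\it Gauging of nonlinearly
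realized symmetries}, hep-th/9504160.
\bibitem{BGIKP} S. Bellucci, V. Gribanov, E. Ivanov, S. Krivonos and A. Pashnev,
{\it Nonlinear realizations of superconformal and $W$ algebras as embeddings of
strings}, hep-th/9707240.
\bibitem{Vor} A.A. Voronov, Invent. Math. 113 (1993) 103; Amer. J. Math. 121 (1999) 1079.
\bibitem{Kac} V.G. Kac, {\it Vertex algebras for beginners}, 2nd ed., AMS, 1998.
\bibitem{FGZ} I.B. Frenkel, H. Garland and G.J. Zuckerman, Proc. Nat. Acad. Sci. USA
83 (1986) 8442.
\bibitem{DK} A. D'Andrea and V.G. Kac, {\it Structure theory of finite conformal
algebras}, Selecta Math. (N.S.) 4 (1998) 377.
\bibitem{GS} V. Guillemin and S. Sternberg, Bull. Amer. Math. Soc. 70 (1964) 16;
R.J. Blattner, Trans. Amer. Math. Soc. 144 (1969) 457.
\bibitem{KS} S. Krivonos and A. Sorin, Phys. Lett. B335 (1994) 45.
\bibitem{ASY} O. Aharony, J. Sonnenschein and S. Yankielowicz, {\it $G/G$ models and
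$W_N$ strings}, hep-th/9206063.
\bibitem{Sad} V. Sadov, hep-th/9302060; {\it The hamiltonian reduction of the BRST
complex and $N=2$ SUSY}, hep-th/9304049.
\bibitem{Li} H. Li, Commun. Math. Phys. 259 (2005) 391.
\bibitem{Los} I. Losev, J. Amer. Math. Soc. 23 (2010) 35.
\bibitem{BN} D. Butson and S. Nair, {\it On the deformation theory of chiral
quantizations}, arXiv:2606.27341.
\bibitem{HT} M. Henneaux and C. Teitelboim, {\it Quantization of gauge systems},
Princeton University Press, 1992.
\bibitem{DSK} A. De Sole and V.G. Kac, Commun. Math. Phys. 292 (2009) 667.
\bibitem{KW} V.G. Kac, S.-S. Roan and M. Wakimoto, Commun. Math. Phys. 241 (2003) 307;
V.G. Kac and M. Wakimoto, Adv. Math. 185 (2004) 400, Theorem 4.1.
\bibitem{Sem} A.M. Semikhatov, {\it Inverting the Hamiltonian reduction in string
theory}, hep-th/9410109; D. Adamovi\'c, Commun. Math. Phys. 366 (2019) 1025.
\bibitem{BLNW} M. Bershadsky, W. Lerche, D. Nemeschansky and N.P. Warner, Phys. Lett.
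B292 (1992) 35.
\bibitem{FKW} E. Frenkel, V.G. Kac and M. Wakimoto, Commun. Math. Phys. 147 (1992) 295;
T. Arakawa, Invent. Math. 169 (2007) 219.
\bibitem{AKMPP} D. Adamovi\'c, V.G. Kac, P. M\"oseneder Frajria, P. Papi and
O. Per\v{s}e, J. Algebra 500 (2018) 117.
\bibitem{TM} J. Thierry-Mieg, Phys. Lett. B197 (1987) 368; K. Hornfeck,
hep-th/9306019; C.-J. Zhu, hep-th/9306026.
\bibitem{KhS} Z. Khviengia and E. Sezgin, Phys. Lett. B326 (1994) 243.
\bibitem{SSN} K. Schoutens, A. Sevrin and P. van Nieuwenhuizen, Commun. Math. Phys.
124 (1989) 87.
\end{thebibliography}

\end{document}
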